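# Interval skew products are Morse–Smale for almost every parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleptsyn and Volk proved that in a monotone family of interval skew products over a subshift of finite type, the nonwandering set has measure zero for all but countably many parameters. We prove a pointwise strengthening of this theorem over an arbitrary base with a fully supported ergodic measure. If the family moves with positive speed, we show that outside a closed null set of parameters the nonwandering set consists, over almost every base point, of finitely many hyperbolic graphs. We also settle the three problems posed in their paper. Their two conjectures are false as stated, and we prove corrected forms of both. Their question about all Markov measures at once has a positive answer.

## 1. Introduction

### Setting

Let $h$ be a homeomorphism of an infinite compact metric space $X$, and let $\nu$ be an ergodic invariant probability measure of full support. Put $I=[0,1]$ and $\mathbf m=\nu\times\mathrm{Leb}$. Let $X_*$ be the set of points whose forward and backward limit sets both equal $X$. Then $\nu(X_*)=1$.

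Let $\mathcal S$ be the space of skew products
$$F(\omega,x)=(h\omega,f_\omega(x)),$$
where $f_\omega:I\to(0,1)$ is $C^1$, $f'_\omega>0$, and $\omega\mapsto f_\omega$ is continuous in $C^1$. It is an open subset of the Banach space $C(X,C^1(I))$. We write $f^n_\omega$ for the fiber maps of $F^n$, $F+\varepsilon$ for the skew product with fiber maps $f_\omega+\varepsilon$, and $K_\omega$ for the fiber of a set $K\subset X\times I$.

Write $F\prec G$ if $f_\omega(x)<g_\omega(x)$ everywhere. A family $(F_\tau)_{\tau\in J}$, with $J$ an open interval, is *monotone* if $F_\tau\prec F_{\tau'}$ for $\tau<\tau'$. It has *speed* $c>0$ if it is continuous in $\tau$ and
$$f_{\tau',\omega}(x)-f_{\tau,\omega}(x)\ge c(\tau'-\tau)\qquad(\tau<\tau').$$
In [KV2] the image $f_\omega(I)$ may touch $\partial I$. This happens only on a closed nowhere dense set, and never in a monotone family.

A *section* is a Borel map $\gamma:X\to I$. Its image is defined by $(F\gamma)(h\omega)=f_\omega(\gamma(\omega))$. An *invariant graph* is a section with $F\phi=\phi$ almost everywhere, considered modulo null sets. Its exponent is
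$$\lambda(\phi)=\int\log f'_\omega(\phi(\omega))\,d\nu .$$

Following [KV2], a point $(\omega,x)$ *drifts up* if there is a continuous section with $F\gamma>\gamma$ everywhere and $\gamma(\omega)<x<F\gamma(\omega)$. Drifting down is defined symmetrically. The remaining points form the *anchored set* $\mathcal A(F)$. It contains $X\times\{0,1\}$ and the nonwandering set $\Omega(F)$.

### Previous results

Suppose that the base is a transitive subshift of finite type and $\nu$ is a Markov measure. For *step* skew products, where $f_\omega$ depends only on $\omega_0$, Kleptsyn and Volk [KV1] proved that an open dense set of systems has finitely many alternating hyperbolic attracting and repelling graphs. Gharaei and Homburg [GH] treated step systems that fix the boundary. Gelfert and Oliveira [GO] allowed orientation reversal. Beyond step systems, results of this kind have been obtained under additional hypotheses, such as concavity [AJ] or contraction on average [RGZ].

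For the whole class $\mathcal S$, the best result I know is that of [KV2], over the same bases. In a continuous monotone family, $\mathbf m(\mathcal A(F_\tau))=0$ for all but countably many $\tau$. Consequently $\mathbf m(\mathcal A(F))=0$ for a residual set of $F$. Section 4 of [KV2] poses three problems.

* **Base conjecture.** The theorem on families holds over every compact base with dense periodic orbits and a fully supported ergodic measure.
* **Dimension conjecture.** For all but countably many $\tau$, the Hausdorff dimension of $\mathcal A(F_\tau)$ is less than that of the phase space.
* **Uniformity problem.** One residual set works for all Markov measures simultaneously.

### New results

Recall that $h$ has *shadowing* if for every $r>0$ there is $\delta>0$ such that every finite $\delta$-pseudo-orbit stays within $r$ of a true orbit. Subshifts of finite type and Anosov diffeomorphisms have shadowing.

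**Theorem A.** *For any monotone family, continuous or not, the sets $\Omega(F_\tau)\cap(X_*\times I)$ are pairwise disjoint. In particular $\sum_\tau\mathbf m(\Omega(F_\tau))\le1$, and $\mathbf m(\Omega(F_\tau))=0$ for all but countably many $\tau$.*

*If $h$ has shadowing, the sets $\mathcal A(F_\tau)\cap(X_*\times(0,1))$ are also pairwise disjoint, with the same consequences for $\mathbf m(\mathcal A(F_\tau))$.*

**Definition.** $F$ is *$\nu$-Morse–Smale* if there are $\eta>0$ and sections $0=\gamma_0<\gamma_1<\dots<\gamma_k=1$ such that:

1. $(-1)^j(F\gamma_j-\gamma_j)\ge\eta$ almost everywhere, for $0\le j\le k$;
2. each band $B_j=[\gamma_{j-1},\gamma_j]$ contains exactly one invariant graph $\phi_j$, and $(-1)^j\lambda(\phi_j)>0$.

Thus $k$ is odd, and attracting and repelling graphs alternate.

**Theorem B.**

(a) *The $\nu$-Morse–Smale systems are open and dense in $\mathcal S$. For each of them,*
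$$\Omega(F)_\omega=\{\phi_1(\omega),\dots,\phi_k(\omega)\}\quad\text{for $\nu$-a.e. }\omega,$$
*and $\mathbf m$-almost every orbit approaches one of the attracting graphs exponentially fast. If $h$ has shadowing, then $\mathcal A(F)_\omega=\Omega(F)_\omega\cup\{0,1\}$ almost everywhere.*

(b) *In a family of speed $c$, the set $E$ of parameters that are not $\nu$-Morse–Smale is closed in $J$ and has Lebesgue measure zero. Moreover,*
$$\int_{J\setminus E}\ \sum_{\phi:\,F_\tau\phi=\phi}\frac{1}{|e^{\lambda(\phi)}-1|}\,d\tau\le\frac1c. \tag{1}$$

(c) *If in addition the derivatives $f'_{\tau,\omega}$ are uniformly $\alpha$-Hölder in $x$, with $0<\alpha\le1$, then compact subsets of $E$ have upper box dimension at most $1/(1+\alpha)$.*

Equality holds in (1) for $f_\tau(x)=x/2+c\tau$ and $J=(0,1/(2c))$.

On a subshift we use the metric $d(\omega,\omega')=2^{-\min\{|n|:\,\omega_n\ne\omega'_n\}}$ of [KV2].

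**Theorem C.** *Let the base be an infinite transitive subshift of finite type $(\Sigma,\sigma)$, with measure of maximal entropy $\mu$.*

(a) *If $F$ is $\mu$-Morse–Smale and $\omega\mapsto f_\omega\in C^0(I)$ is Hölder, then*
$$\overline{\dim}_B\,\mathcal A(F)<\dim_H(\Sigma\times I).$$
*Hence, in a family of positive speed consisting of Hölder skew products, this inequality holds outside a closed null set of parameters.*

(b) *There is a residual set of $F\in\mathcal S$ that are $\nu$-Morse–Smale simultaneously for all fully supported Markov measures $\nu$, of every order, and all Gibbs measures of Hölder potentials.*

Part (b) solves the uniformity problem. The last theorem shows that both conjectures need correction.

**Theorem D.** *There are families of positive speed with the following properties.*

(a) *The base is a mixing sofic shift with dense periodic points, and $\mathcal A(F_\tau)$ has nonempty interior for every $\tau$.*

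(b) *Given any compact null set $E_0\subset\mathbb R$, the family consists of step skew products over the full two-shift, and $\Omega(F_\tau)$ has full Hausdorff dimension for every $\tau\in E_0$.*

(c) *The base is the full two-shift, and $\Omega(F_\tau)$ has full Hausdorff dimension for every $\tau$.*

So shadowing cannot be dropped from the second half of Theorem A, and the Hölder assumption cannot be dropped from Theorem C(a). The exceptional sets in Theorems B(b) and C(a) can contain any prescribed compact null set.

## 2. Comparing returns: proof of Theorem A

A *return* to $U\subset X$ is a pair $(\xi,n)$ with $n\ge1$ and $\xi,h^n\xi\in U$. Call $(\omega,x)$ *rising* for $F$ if there are a small $\varepsilon>0$ and an open set $U\ni\omega$ such that
$$(f-\varepsilon)^n_\xi(x)\ge x\quad\text{for every return }(\xi,n)\text{ to }U.$$
Define *falling* by $(f+\varepsilon)^n_\xi(x)\le x$ instead. Let $\mathcal N(F)$ be the set of points that are neither rising nor falling.

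Every nonempty open set has a return, so no point is both. If $F\prec G$, then points rising for $F$ are rising for $G$, and points falling for $G$ are falling for $F$.

**Lemma 1.** *The rising and falling sets are open, and $\Omega(F)\subset\mathcal N(F)\subset\mathcal A(F)$. If $h$ has shadowing, then $\mathcal A(F)=\mathcal N(F)\cup(X\times\{0,1\})$.*

*Proof.* By symmetry we treat only upward motion. Let $(\omega,x)$ be rising, with data $\varepsilon,U$. For all $x'$ close enough to $x$, induction gives
$$(f-\varepsilon/2)^n_\xi(x')\ge(f-\varepsilon)^n_\xi(x)+\varepsilon/4\qquad(\xi\in X,\ n\ge1).$$
At a return to $U$ the right side is at least $x+\varepsilon/4$. So $(\omega,x)$ is wandering, and all nearby points are rising with the common data $\varepsilon/2,U$.

If $F\gamma-\varepsilon\ge\gamma$ along the orbit of $\xi$ and $x\ge\gamma(\xi)$, induction gives
$$(f-\varepsilon)^n_\xi(x)\ge F\gamma(h^n\xi)-\varepsilon\qquad(n\ge1). \tag{2}$$
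Suppose that $(\omega,x)$ drifts up, with section $\gamma$. Choose $\varepsilon$ and $U$ so that $F\gamma-\varepsilon\ge\gamma$ everywhere and $\gamma<x<F\gamma-\varepsilon$ on $U$. By (2) the point is rising. This proves both inclusions.

Now assume shadowing, and let $(\omega,x)$ be rising with $0<x<1$. We construct a drifting section from pseudo-orbits, in the spirit of Conley's Lyapunov functions. By the first paragraph there are $\varepsilon$, $U$ and $z\in(x-\varepsilon/2,x)$ such that $(\omega,z)$ is rising with data $\varepsilon,U$.

Choose $r>0$ so that $U$ contains the closed $2r$-ball about $\omega$, and so that $\|f_\xi-f_\zeta\|_{C^0}\le\varepsilon/2$ when $d(\xi,\zeta)\le r$. Choose $K\ge1/r$ so that $1/K$-pseudo-orbits are $r$-shadowed. For a sequence $\xi_0,\dots,\xi_n$, with $n\ge0$, put
$$y_0=z+Kd(\omega,\xi_0),\qquad y_{i+1}=f_{\xi_i}(y_i)-\varepsilon/2+Kd(h\xi_i,\xi_{i+1}).$$
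We allow only sequences with $y_0,\dots,y_{n-1}\le1$. Let $\gamma(\xi)=\min(1,\inf y_n)$, the infimum being over allowed sequences ending at $\xi$.

The section $\gamma$ is $K$-Lipschitz, and $\gamma(\omega)\le z$. If $\gamma(\xi)<1$, appending $h\xi$ to the sequences gives
$$\gamma(h\xi)\le f_\xi(\gamma(\xi))-\varepsilon/2 .$$
Thus the nonempty open set $\{\gamma<1\}$ is forward invariant. It has full measure and is therefore dense. By continuity, $F\gamma\ge\gamma+\varepsilon/2$ everywhere.

Consider an allowed sequence ending at $\omega$, with $n\ge1$ and $y_n\le1$. It is a $1/K$-pseudo-orbit starting within $r$ of $\omega$. A shadowing point $\zeta$ gives a return $(\zeta,n)$ to $U$, so $y_n\ge(f-\varepsilon)^n_\zeta(z)\ge z$. Hence $\gamma(\omega)=z<x<F\gamma(\omega)$, and the point drifts up. ∎

The next lemma uses the minimal-rank argument familiar from finite semigroups and synchronizing automata.

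**Lemma 2.** *If $F\prec G$, then every point of $X_*\times I$ is falling for $F$ or rising for $G$.*

*Proof.* Fix $(\omega,x)\in X_*\times I$ and $\varepsilon>0$ with $g-f\ge4\varepsilon$. Let $Y\subset I$ be a finite set containing $0,x,1$, with gaps at most $\varepsilon$. Choose $\theta\in(\varepsilon,2\varepsilon)$ such that $f_{h^j\omega}(y)+\theta\notin Y$ for all $j\in\mathbb Z$ and $y\in Y$. Define nondecreasing maps $q_\xi:Y\to Y$ by
$$q_\xi(y)=\min\{y'\in Y:\ y'\ge f_\xi(y)+\theta\}.$$
On $Y$ we have
$$f_\xi+\varepsilon\le q_\xi\le g_\xi-\varepsilon. \tag{3}$$
By the choice of $\theta$, the map $\xi\mapsto q_\xi$ is constant near each point of the orbit $O$ of $\omega$.

The *rank* of a map is the cardinality of its image. Let $r$ be the least rank of the compositions $q^n_\xi$ with $\xi\in O$ and $n\ge1$. A composition attaining this rank occurs for all $\xi$ in some open set. Both half-orbits of $\omega$ visit that set infinitely often. So, for large $N$, both
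$$P=q^N_\omega\quad\text{and}\quad Q=q^N_{h^{-N}\omega}$$
have rank $r$.

Choose an open $U\ni\omega$ on which $q^N_\xi=P$ and $q^N_{h^{-N}\xi}=Q$. Since $\omega$ is not periodic, we may assume that every return to $U$ has $n\ge N$.

Let $(\xi,n)$ be a return to $U$ with $\xi\in O$. Then $q^n_\xi$ can be written both as $P'\circ P$ and as $Q\circ Q'$, and its rank is at least $r$. It therefore has the same level sets as $P$ and the same image as $Q$. Since it is nondecreasing, it sends the $i$th level set of $P$ to the $i$th point of the image of $Q$. Thus $q^n_\xi$ is one fixed map $e$, independent of the return.

If $e(x)\le x$, then (3) gives $(f+\varepsilon)^n_\xi(x)\le x$ for all returns with $\xi\in O$. The orbit $O$ is dense in each open set $U\cap h^{-n}U$, so the inequality extends to all returns. The point is then falling for $F$. If $e(x)\ge x$, it is rising for $G$ in the same way. ∎

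By Lemma 2 the sets $\mathcal N(F_\tau)\cap(X_*\times I)$ are pairwise disjoint. Theorem A now follows from Lemma 1. ∎

## 3. Morse–Smale systems

In Sections 3 and 4, relations between sections hold almost everywhere. A section *moves up* if $F\gamma\ge\gamma$, and *moves down* if $F\gamma\le\gamma$. We begin with two standard facts.

**Lemma 3.**

(i) *If $\gamma$ moves up or down and $\phi$ is invariant, then $\gamma<\phi$, $\gamma=\phi$, or $\gamma>\phi$. In particular, the invariant graphs of all members of a monotone family are totally ordered.*

(ii) *If $\beta\le\gamma$, and one of these sections moves up while the other moves down, then $[\beta,\gamma]$ contains an invariant graph.*

*Proof.* (i) If $\gamma$ moves up, the sets $\{\phi\ge\gamma\}$ and $\{\phi>\gamma\}$ are forward invariant, so each has measure $0$ or $1$. The other case is symmetric.

(ii) If $\beta$ moves up and $\gamma$ moves down, then $F^n\beta$ increases and $F^n\gamma$ decreases, and both limits are invariant. In the other case $F\beta\le\beta\le\gamma\le F\gamma$. Then $F^{-1}$ is defined on the band and maps it into itself, and we iterate backwards. ∎

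**Lemma 4.** *Let $F$ be $\nu$-Morse–Smale. Its only invariant graphs are $\phi_1,\dots,\phi_k$. Every nearby $G$ is $\nu$-Morse–Smale with the same sections $\gamma_j$, and the exponents depend continuously on $G$. For almost every $\omega$,*
$$\Omega(F)_\omega=\mathcal N(F)_\omega=\{\phi_1(\omega),\dots,\phi_k(\omega)\},$$
*and every other point of this fiber approaches an attracting graph exponentially fast.*

*Proof.* The first statement follows from Lemma 3(i). By the proof of Lemma 3(ii), the bands $F^nB_j$ decrease to $\phi_j$ for odd $j$, and the bands $F^{-n}B_j$ do so for even $j$.

Fix an odd $j$. Even indices are handled in the same way using inverse maps. Put
$$W_n(\omega)=|(F^nB_j)_\omega|,\qquad \chi_n(\omega)=\max\{\log f'_\omega(x):x\in(F^nB_j)_\omega\}.$$
The mean value theorem gives
$$W_{m+n}(\omega)\le\exp\sum_{i=1}^n\chi_m(h^{-i}\omega). \tag{4}$$
Since $\int\chi_m\,d\nu\downarrow\lambda(\phi_j)$, for some $m$ we have
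$$\int\chi_m\,d\nu<0. \tag{5}$$
Conversely, by (4) and Birkhoff's theorem, (5) implies that the band contains exactly one invariant graph, and that its exponent is negative.

Both (5) and condition 1 of the definition persist under small perturbations. This proves openness. The perturbed graph lies in $G^nB_j$ for every $n$, so it tends to $\phi_j$ in $L^1$ as $G\to F$. Hence the exponents are continuous.

Next let $\gamma$ be a section with $F\gamma-\gamma$ bounded below by a positive constant. We claim that for almost every $\omega$, all points of $[\gamma(\omega),F\gamma(\omega))$ are rising. By Poincaré recurrence, for almost every $\omega\in X_*$ the sequence $(h^n\omega,F\gamma(h^n\omega))$, $n\geq1$, accumulates at $(\omega,F\gamma(\omega))$. Take $x$ in the stated interval and a small $\varepsilon>0$. By (2), every neighborhood of $\omega$ has a return $(\omega,n)$ with $(f-\varepsilon)^n_\omega(x)>x$. So $(\omega,x)$ is not falling for $F-\varepsilon$. By Lemma 2 it is rising for $F$.

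For even $j$, apply the claim to the sections $F^n\gamma_j$ with $n\in\mathbb Z$, or with $n\ge0$ if $j=0$. The claim applies because $f'$ is bounded above and away from zero. These sections increase from $\phi_j$ to $\phi_{j+1}$, or from $0$ to $\phi_1$ if $j=0$. So the points between these graphs are rising. Symmetrically, odd $j$ give falling points.

Thus $\mathcal N(F)_\omega\subset\{\phi_1(\omega),\dots,\phi_k(\omega)\}$ almost everywhere. Conversely, almost every point of an invariant graph is recurrent, hence nonwandering.

Finally, the same exhaustion shows that each remaining point eventually enters $F^mB_j$ for some odd $j$. From then on its fiberwise distance to $\phi_j$ decays exponentially, by (5) and Birkhoff's theorem. ∎

## 4. A criterion at one scale: proof of Theorem B

Fix a family of speed $c$. As in [KV2], we use a monotone function of the parameter:
$$R(\tau)=\mathbf m\{\text{points rising for }F_\tau\}.$$
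Let $\rho$ be its Stieltjes measure on $J$, so that $\rho(J)\le1$.

We work in a compact interval $J_0\subset J$. Choose $L\ge1$ bounding all $f'_{\tau,\omega}$ with $\tau\in J_0$. Choose also a common concave nondecreasing modulus of continuity $\varpi$ for the functions $\log f'_{\tau,\omega}$ on $I$.

Fix $[\tau-\delta,\tau+\delta]\subset J_0$, with $\delta>0$, and put
$$F=F_\tau,\qquad M=\rho([\tau-\delta,\tau+\delta]).$$
Let $Z$ be the set of points that are neither rising for $F_{\tau-\delta}$ nor falling for $F_{\tau+\delta}$. By Lemma 2, almost every point of $Z$ is rising for all parameters greater than $\tau+\delta$. Therefore
$$\mathbf m(Z)\le M. \tag{6}$$

**Lemma 5.** *For every invariant graph $\phi$ of $F$ there is a section $\psi>\phi$, invariant for $F_{\tau+\delta}$ or for $F_{\tau-\delta}$, such that the band $[\phi,\psi]$ lies in $Z$ up to a null set. There is also such a section below $\phi$.*

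We call these two sections the *companions* of $\phi$.

*Proof.* The sections $F^n_{\tau+\delta}\phi$ increase to the least invariant graph of $F_{\tau+\delta}$ above $\phi$. If $F_{\tau-\delta}$ has an invariant graph above $\phi$, then the sections $F^{-n}_{\tau-\delta}\phi$ are defined and increase to the least such graph. Let $\psi$ be the lower of these two graphs, or the first if the second does not exist. By Lemma 3(i), $\psi>\phi$.

Suppose that a positive measure set of points in the band is rising for $G=F_{\tau-\delta}$. By Fubini's theorem and second countability, there are $x\in I$ and an open set $U$ such that:

* $g^n_\xi(x)\ge x$ for every return $(\xi,n)$ to $U$;
* $\phi<x<\psi$ on a subset of $U$ of positive measure.

Define, almost everywhere,
$$\gamma(\xi)=\inf\{g^n_{h^{-n}\xi}(x):\ n\ge0,\ h^{-n}\xi\in U\}.$$
Then $\gamma=x$ on $U$ and $G\gamma\ge\gamma$. Thus $\gamma$ moves up for every parameter at least $\tau-\delta$, and Lemma 3(i) gives $\phi<\gamma<\psi$. But $G\phi\le\phi$. By Lemma 3(ii), $G$ has an invariant graph in $[\phi,\gamma]$. This contradicts the choice of $\psi$.

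If a positive measure set in the band is falling for $G=F_{\tau+\delta}$, use a supremum in the definition of $\gamma$. Then $G\gamma\le\gamma$ and $G\phi\ge\phi$, and we obtain the same contradiction. The lower companion is constructed symmetrically. ∎

Let $\psi$ be either companion of $\phi$. Let $D(\omega)$ be the difference quotient of $f_\omega$ between $\phi(\omega)$ and $\psi(\omega)$. Put
$$y=|\psi-\phi|,\qquad \ell=\int y\,d\nu,\qquad \Lambda=\int\log D\,d\nu .$$
By Lemma 5 and (6), $0<\ell\le M$.

The speed assumption shows that $F$ moves $\psi$ by at least $c\delta$, either always toward $\phi$ or always away from it. In these two cases, respectively,
$$Dy\le y\circ h-c\delta,\qquad\text{or}\qquad Dy\ge y\circ h+c\delta .$$
In both cases $y\ge c\delta/L$, so $\log y$ is integrable. Divide by $y\circ h$, take logarithms and integrate. Jensen's inequality gives, respectively,
$$\Lambda\le\int\log\Big(1-\frac{c\delta}{y}\Big)d\nu\le\log\Big(1-\frac{c\delta}{\ell}\Big)<0,$$
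$$\Lambda\ge\int\log\Big(1+\frac{c\delta}{y}\Big)d\nu\ge\log\Big(1+\frac{c\delta}{\ell}\Big)>0.$$
In either case,
$$|e^\Lambda-1|\ge\frac{c\delta}{\ell},\qquad|\Lambda|\ge\log\Big(1+\frac{c\delta}{M}\Big). \tag{7}$$

Throughout the band between $\phi$ and $\psi$, the function $\log f'_\omega$ differs from $\log D(\omega)$ by at most $\varpi(y(\omega))$. By concavity of $\varpi$,
$$|\lambda(\phi)-\Lambda|\le\varpi(M). \tag{8}$$

**Proposition 6.** *If $\varpi(M)<\log(1+c\delta/M)$, then $F_\tau$ is $\nu$-Morse–Smale.*

*Proof.* Invariant graphs exist, by Lemma 3(ii) applied to the sections $0$ and $1$. Let $\phi$ be one. By (7) and (8), $\lambda(\phi)$ is nonzero and has the sign of $\Lambda$ for each companion. So both companions move toward $\phi$ if $\lambda(\phi)<0$, and both move away if $\lambda(\phi)>0$.

Suppose another invariant graph $\tilde\phi$ lay between $\phi$ and a companion. The difference quotient between $\phi$ and $\tilde\phi$ is $(u\circ h)/u$, where $u=|\tilde\phi-\phi|>0$. Its logarithm is a bounded measurable coboundary, so its integral is zero by Birkhoff's theorem and recurrence. As in (8), that integral differs from $\Lambda$ by at most $\varpi(M)$. This contradicts (7).

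Distinct invariant graphs are therefore at least $c\delta/L$ apart. So there are finitely many, say $\phi_1<\dots<\phi_k$.

The upper companion of $\phi_j$ and the lower companion of $\phi_{j+1}$ are comparable, and both lie strictly between these graphs. By Lemma 3(ii) they move in the same direction. Likewise, the lower companion of $\phi_1$ moves up, as the section $0$ does, and the upper companion of $\phi_k$ moves down. Hence the signs of the exponents alternate, beginning and ending with a negative sign.

Take $\gamma_0=0$, $\gamma_k=1$, and let $\gamma_j$ be the upper companion of $\phi_j$ for $0<j<k$. These sections satisfy the definition. ∎

*Proof of Theorem B.* For almost every $\tau$ we have $M/(2\delta)\to R'(\tau)<\infty$ as $\delta\to0$. At such a parameter, $\varpi(M)\to0$ while $c\delta/M$ stays bounded away from zero. Proposition 6 applies, so $E$ is null. It is closed by Lemma 4.

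At the same parameter, consider the $2k$ bands joining the invariant graphs to their companions. Their boundaries are totally ordered and their measures tend to zero. So they are disjoint up to null sets for small $\delta$. By (6) and (7),
$$\sum_{\text{bands}}\frac{c}{|e^\Lambda-1|}\le\frac1\delta\sum_{\text{bands}}\ell\le\frac M\delta .$$
Letting $\delta\to0$ and using (8), we get
$$c\sum_\phi\frac1{|e^{\lambda(\phi)}-1|}\le R'(\tau).$$
The left side is continuous on $J\setminus E$ by Lemma 4, and $\int_JR'\le1$. This proves (b).

Applying (b) to the family $F+\tau$ gives density in (a). The rest of (a) follows from Lemmas 1 and 4.

For (c), take $\varpi(t)=Ct^\alpha$. If $\tau\in E$, Proposition 6 gives
$$c\delta/M\le e^{CM^\alpha}-1\le C'M^\alpha .$$
Thus $\rho([\tau-\delta,\tau+\delta])\ge c'\delta^{1/(1+\alpha)}$. A disjoint collection of such intervals in $J_0$ has $O(\delta^{-1/(1+\alpha)})$ members, which proves (c). ∎

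## 5. Subshifts of finite type: proof of Theorem C

Let $F$ be $\mu$-Morse–Smale. We first show that the sections $\gamma_j$ can be chosen locally constant, with the inequalities in the definition holding everywhere.

Let $0<j<k$, with $j$ even; the odd case is symmetric. By Lemma 1 and the proof of Lemma 4, almost every point between $\phi_j$ and $\phi_{j+1}$ drifts up. Countably many open bands $(\gamma,F\gamma)$, with $\gamma$ continuous and $F\gamma>\gamma$, cover all points drifting up. One of them meets $(\phi_j,\phi_{j+1})$ in positive measure. By Lemma 3(i), its section satisfies $\phi_j<\gamma<\phi_{j+1}$ almost everywhere. We use it as $\gamma_j$.

Full support gives $\gamma_{j-1}\le\gamma_j$ everywhere. These sections move strictly in opposite directions, which forces strict inequality. Sufficiently close locally constant approximations retain all these properties.

### Proof of (a)

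For every $n$,
$$\mathcal A(F)\subset(\Sigma\times\{0,1\})\ \cup\bigcup_{j\text{ odd}}F^nB_j\ \cup\bigcup_{j\text{ even}}F^{-n}B_j . \tag{9}$$
Indeed, any other point lies in the closed band between a continuous, strictly moving section and its image. After a small shift of that section, it lies in the open band.

Put $d=\dim_H\Sigma$. The measure $\mu$ is an irreducible Markov measure, and balls of radius $r$ have measure comparable to $r^d$. In particular $\dim_H(\Sigma\times I)=d+1$.

We use the standard large deviation bound for $\mu$: for continuous $\chi$ and $\varepsilon>0$, the probability that a Birkhoff average of length $n$ exceeds $\int\chi\,d\mu+\varepsilon$ decays exponentially. This follows from the finite-state Markov chain case [DZ, §3.1] by locally constant approximation.

Fix an odd $j$. The function $\chi_m$ in (5) is now continuous. So (4) and the large deviation bound give
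$$\int W_n\,d\mu\le Ce^{-bn}\qquad\text{for some }b>0 .$$

Let $\beta$ be the Hölder exponent, and let $L\ge1$ bound $f'$ and $1/f'$. Fix a large integer $K$. For large $n$, each boundary section of $F^nB_j$ oscillates by at most
$$CnL^n2^{-\beta(K-1)n}\le e^{-bn}$$
on every cylinder $Q$ with coordinates $-Kn,\dots,Kn$.

Put $r=2^{-Kn}$. The number of sets of diameter $O(r)$ needed to cover $F^nB_j$ is at most
$$\sum_Q\Big(1+r^{-1}\big(\min_QW_n+2e^{-bn}\big)\Big)\le C'r^{-d}\big(1+r^{-1}e^{-bn}\big).$$

The same argument applies to $F^{-n}B_j$ for even $j$, because
$$|f_\omega^{-1}(y)-f_{\omega'}^{-1}(y')|\le L\big(|y-y'|+\|f_\omega-f_{\omega'}\|_{C^0}\big)$$
whenever the left side is defined. With common constants for all $j$, (9) yields
$$\overline{\dim}_B\,\mathcal A(F)\le\max\Big(d,\ d+1-\frac b{K\log2}\Big)<d+1 .$$
The statement about families follows from Theorem B(b). ∎

### Proof of (b)

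For $\kappa\in(0,1)$, let $\mathcal P_\kappa$ be the set of ergodic measures such that $\nu[w']\ge\kappa\,\nu[w]$ whenever the admissible word $w'$ is obtained from a nonempty word $w$ by adding one symbol at either end. These measures have full support. Every measure in the statement belongs to some $\mathcal P_{1/n}$. It therefore suffices to find, for each $\kappa$, an open dense set of systems that are $\nu$-Morse–Smale for all $\nu\in\mathcal P_\kappa$.

We use a splitting argument, an idea going back to [DF]; see also [DM]. The nondegeneracy arranged in Step 1 is the third genericity condition of [KV1].

*Step 1: a dense set of systems.* Start with a $\mu$-Morse–Smale system with locally constant sections $\gamma_j$. Approximate it by one whose fiber maps are polynomials depending on finitely many symbols. Pass to a higher block presentation in which $f_\omega=f_{\omega_0}$ and all $\gamma_j$ depend only on $\omega_0$. The inequalities defining $\mathcal P_\kappa$ persist.

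Since $\Sigma$ is infinite, with long enough blocks there are two cycles based at the same symbol, the second using a symbol $a$ that the first avoids. The composition along the first cycle is a polynomial other than the identity, so it has finitely many fixed points. Adding a positive constant to $f_a$ strictly increases the second composition and leaves the first unchanged. After an arbitrarily small change, the two compositions have no common fixed point.

The resulting system $F$ is $\mu$-Morse–Smale by Lemma 4. None of its invariant graphs is a function of $\omega_0$ alone, since that would give a common fixed point. By Theorem B(a), such systems are dense.

*Step 2: uniform decay of widths.* Fix an odd $j$. For an admissible word $w=a_0\dots a_n$, let $B(w)$ be the image under $f_{a_{n-1}}\circ\dots\circ f_{a_0}$ of the fiber of $B_j$ over the symbol $a_0$. Then
$$(F^nB_j)_\omega=B(\omega_{-n}\dots\omega_0).$$
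These intervals shrink to $\phi_j(\omega)$ for $\mu$-almost every $\omega$. Since $\phi_j$ is not a function of $\omega_0$, there are two words with the same last symbol whose intervals are disjoint.

Disjointness survives appending a common word on the right, and extending either word on the left. By transitivity, there is $s$ such that every symbol is the last symbol of two words of length $s+1$ with disjoint intervals.

By injectivity of the fiber maps, every word $w$ then has two extensions by $s$ symbols on the left with disjoint intervals. A given $x\in I$ misses at least one of them. Hence, for $\nu\in\mathcal P_\kappa$,
$$\nu\{\omega:x\in(F^{n+s}B_j)_\omega\}\le(1-\kappa^s)\,\nu\{\omega:x\in(F^nB_j)_\omega\}.$$
Integration in $x$ gives $\int W_n\,d\nu\le Ce^{-bn}$, with $C$ and $b>0$ independent of $\nu\in\mathcal P_\kappa$.

*Step 3: uniform contraction.* Let $\varpi$ be a concave modulus of continuity for the functions $\log f'_a$. The mean value theorem gives
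$$\chi_n\le\log W_{n+1}\circ\sigma-\log W_n+\varpi(W_n).$$
The functions $\chi_n$ decrease with $n$, and $W_0$ is bounded away from zero. Summing over $n<m$ and applying Jensen's inequality, we get
$$m\int\chi_m\,d\nu\le-bm+C'+\sum_{n<m}\varpi(Ce^{-bn})=-bm+o(m).$$
So a single $m$ gives $\int\chi_m\,d\nu\le-b/2$ for every $\nu\in\mathcal P_\kappa$.

For even $j$, use inverse maps and interchange left and right. Thus (5) holds for every band and every $\nu\in\mathcal P_\kappa$, throughout one neighborhood of $F$. By the proof of Lemma 4, all systems sufficiently close to $F$ are $\nu$-Morse–Smale for all these measures. ∎

## 6. Counterexamples: proof of Theorem D

We may use any compact interval as the fiber, since affine rescaling changes only the value of the speed. Let $\Sigma_2=\{0,1\}^{\mathbb Z}$, with the uniform Bernoulli measure $\mu$. Then $\dim_H(\Sigma_2\times I)=3$.

### (a) The base conjecture

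Define $\pi:\Sigma_2\to\{-1,0,1\}^{\mathbb Z}$ by $(\pi b)_n=b_{n+1}-b_n$. Put $X=\pi(\Sigma_2)$ and $\nu=\pi_*\mu$. Then $X$ is a mixing sofic shift with dense periodic points, and $\nu$ is ergodic with full support.

Choose a smooth map $s:[-20,20]\to[-10,10]$ with $s'>0$ and $s(x)=x+\frac1{10}\sin2\pi x$ on $[-6,6]$. Put
$$f_{\tau,\omega}(x)=s(x)+\omega_0+\tau,\qquad|\tau|<1/10 .$$
Let $Y_\tau$ be the set of $z\in[-5,5]$ with $\frac1{10}\sin2\pi z=-\tau$. It meets every open interval of length one in $[-5,5]$. For $z\in Y_\tau$, the section $b\mapsto z+b_0$ is invariant for the lift of $F_\tau$ to the base $\Sigma_2$.

Let $\gamma$ be a continuous section on $X$ that moves up or down, and put $u(b)=\gamma(\pi b)-b_0$. By Lemma 3(i) and continuity, for each $z\in Y_\tau$ either $u\ge z$ everywhere or $u\le z$ everywhere. So the interval $(\min u,\max u)$ misses $Y_\tau$.

But $\pi$ identifies the two constant sequences, so this interval has length at least one. Hence $u\ge4$ everywhere or $u\le-4$ everywhere. It follows that $\gamma\ge4$ everywhere or $\gamma\le-3$ everywhere. In the first case $F_\tau\gamma>2$, and in the second $F_\tau\gamma<-1$. Therefore
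$$X\times[-1,1]\subset\mathcal A(F_\tau)\quad\text{for every }\tau. \qquad ∎$$

### (b) The dimension conjecture

Let $E_0$ be a nonempty compact null set, and let $J$ be a bounded open interval containing it. Choose $c_k\in E_0$ and $r_k>0$ with $\sum r_k<\infty$, such that every $\tau\in E_0$ satisfies $|\tau-c_k|<r_k/2$ for infinitely many $k$. Choose integers $m_k\to\infty$ with $\sum m_kr_k<\infty$, and put
$$s_k=1-2^{-1/m_k},\qquad l_k=r_k/s_k .$$
Then $s_k\to0$ and $\sum l_k<\infty$.

For the bounded complementary intervals $G_i$ of $E_0$, choose summable lengths $l'_i$, with $|G_i|/l'_i\to0$ if there are infinitely many. By enlarging the $m_k$ and $l'_i$, we can make $\sup s_k$ and $\sup|G_i|/l'_i$ as small as we wish.

Place disjoint open intervals $I_k$ and $I'_i$ on the line, of lengths $4l_k$ and $l'_i$. Arrange them in the order of the corresponding points $c_k$ and gaps $G_i$, breaking ties by index. The left endpoint of each is the total length of its predecessors. Let $x_k$ be the center of $I_k$.

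Fix a smooth function $p$ supported in $(-2,2)$, with $p(t)=t$ on $[-1,1]$. Define $g$ by $g(0)=\min E_0$ and the following derivative:

* on $I_k$, $g'(x)=s_kp'((x-x_k)/l_k)$;
* on $I'_i$, $g'$ is a tent function with integral $|G_i|$;
* elsewhere, $g'=0$.

The heights of these pieces tend to zero, so $g$ is $C^1$. Since $E_0$ is null, the gaps to the left of $c_k$ have total length $c_k-\min E_0$. Hence
$$g(x)=c_k+r_k\,p((x-x_k)/l_k)\quad\text{on }I_k .$$
The bounded function
$$v(x)=\sum_k\frac{r_k}4\,p'((x-x_k)/l_k)$$
is also $C^1$, because its summands have disjoint supports and derivatives of size $O(s_k)$.

We may assume $|g'|+|v'|\le1/2$. Keeping this bound, modify $g$ outside a segment containing all the intervals, so that $g(x)\to\pm\infty$ as $x\to\pm\infty$. On a sufficiently large fiber interval,
$$f_{\tau,\omega}(x)=x-g(x)+\omega_0v(x)+\tau,\qquad\tau\in J,$$
defines a family of step skew products in $\mathcal S$ with positive speed.

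For $|x-x_k|\le l_k$ the maps are affine:
$$f_{\tau,\omega}(x)=x_k+(1-s_k)(x-x_k)+\tau-c_k+\omega_0r_k/4 .$$
If $|\tau-c_k|<r_k/2$, the continuous section
$$\phi_k(\omega)=x_k+\frac{\tau-c_k}{s_k}+\frac{r_k}4\sum_{i\ge0}2^{-i/m_k}\,\omega_{-1-i}$$
stays in this region and is invariant. The dynamics on its graph is conjugate to the full shift, so the graph lies in $\Omega(F_\tau)$.

Lift $\mu$ to this graph. Condition on all symbols except the $\omega_{-1-im_k}$ with $im_k\ge n$. Then $\phi_k$ is uniformly distributed on an interval of length at least $\frac{r_k}42^{-n/m_k}$. So the product of a cylinder with coordinates $-n,\dots,n$ and an interval of length $2^{-n}$ has measure at most $C_k2^{-n(3-1/m_k)}$.

By the mass distribution principle, the graph has Hausdorff dimension at least $3-1/m_k$. For $\tau\in E_0$ this applies to infinitely many $k$. Thus $\dim_H\Omega(F_\tau)=3$. Any uncountable $E_0$ disproves the dimension conjecture. ∎

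### (c) Continuous dependence on the base is not enough

Put $u(\omega)=\sum_{i\ge1}2^{-i}\omega_{i^2}$. On the fiber $[-10,10]$, let
$$f_{\tau,\omega}(x)=\tfrac12(x-u(\omega))+u(\sigma\omega)+\tau,\qquad|\tau|<1 .$$
The continuous section $u+2\tau$ is invariant, so its graph lies in $\Omega(F_\tau)$.

Conditioned on $\omega_{-n},\dots,\omega_n$, the value $u$ is uniformly distributed on an interval of length $2^{-\lfloor\sqrt n\rfloor}$. The boxes used in (b) therefore have measure $O(2^{-3n+\sqrt n})$ for the lift of $\mu$ to the graph. By the mass distribution principle, the graph has Hausdorff dimension $3$ for every $\tau$. ∎
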